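\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{On the static length of relaxation in fragile glass formers:\\
the Vogel-Fulcher law requires $\nu\geq 1$ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How fast must a static length grow when the relaxation time $\tau$ diverges
at a temperature $T_0>0$? We study translation-invariant lattice models with
bounded short-range interactions and local stochastic dynamics. The static
length is the distance over which an arbitrary frozen wall can influence the
liquid. If this length and the specific heat grow with exponents at most
$\nu$ and $\alpha$, we prove that $\ln\tau\leq(T-T_0)^{-\Phi-o(1)}$, where
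$\Phi=\max\{d\nu+\alpha-2,(d-2)\nu\}$. In three dimensions the Vogel-Fulcher
law and a bounded specific heat therefore force $\nu\geq1$, whereas the known
volume and surface bounds give $1/3$ and $1/2$. The exponent proposed
heuristically in the bond ordering scenario thus becomes a rigorous lower
bound, and no divergence of the specific heat is needed to obtain it.
\end{abstract}

\maketitle

\section{INTRODUCTION}\label{sec:1}

The relaxation time of a fragile liquid rises on cooling much faster than an
Arrhenius law allows \cite{Ang95}. The data are commonly fitted by the
Vogel-Fulcher (VF) form
\be \tau(T)=\tau_\infty\exp[A/(T-T_0)],\qquad T_0>0. \label{eq:VF}\ee
The pair structure changes little over the same range. Thermodynamic theories
account for this by postulating a less obvious static length,
$\xi\sim(T-T_0)^{-\nu}$, but they disagree on its exponent. In three
dimensions the proposals run from $\nu=1/3$ to $\nu=1$.

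The value $\nu=1$ was put forward by Davatolhagh \cite{Dav06} for the range of
energy correlations, as part of a bond ordering scenario. It gives a length at
the laboratory glass temperature close to the measured size of dynamic
heterogeneities. The argument is heuristic, however, and requires a specific
heat growing as $(T-T_0)^{-2}$. The rigorous relations between length and time
known to us guarantee only $\nu\geq1/2$.

Our purpose is to close this gap. For lattice models in $d\geq2$ dimensions we
prove that
\be
\ln\tau\leq(T-T_0)^{-\Phi-o(1)},
\label{eq:main}\ee
where
\be
\Phi=\max\{d\nu+\alpha-2,\;(d-2)\nu\}.
\label{eq:Phi}\ee
Here $\alpha$ is the specific heat exponent, and $\nu$ belongs to the
point-to-set length maximized over wall configurations. Equation
(\ref{eq:VF}) demands $\Phi\geq1$. If the specific heat has only a finite
jump, this gives $\nu\geq1$ for $d=3$ and $\nu\geq3/2$ for $d=2$.

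The mechanism is an energy fluctuation. A region of size $\xi$ can fluctuate
into a slightly hotter state, in which the static length is shorter and
smaller pieces rearrange independently. The fluctuation has a free energy cost
of order $\xi^d(T-T_0)^{2-\alpha}$. Repeating the step on smaller and smaller
scales bounds the whole barrier.

Section \ref{sec:2} recalls what earlier work implies for $\nu$. Section
\ref{sec:3} contains the definitions, the theorem and its proof. Consequences
and limitations are discussed in Sec.~\ref{sec:4}, and Sec.~\ref{sec:5} is a
summary.

\section{Implication of earlier work for the static length}\label{sec:2}

\subsection{Entropy, mosaic and critical models}

Adam and Gibbs \cite{AG65} take the barrier to be proportional to the volume
of a cooperative region, which gives $\nu=1/d$. The random first-order theory
of Kirkpatrick, Thirumalai and Wolynes \cite{KTW89} has $\nu=2/d$. Its mosaic
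length was later recast as the range of influence of a frozen amorphous wall,
now called the point-to-set length \cite{BB04}. Both theories have a finite
specific heat jump, so that $\alpha=0$. Ising exponents have also been
combined with the VF law \cite{Tan10}. Simulations by Cammarota {\it et al.}\
\cite{Cam09} instead favor a barrier linear in $\xi$, and $\nu=1$.

\subsection{Bond ordering}

Reference \cite{Dav06} identifies the VF activation energy with minus the
potential energy per particle, which yields $\alpha=2$. An assumed scaling
form for the energy correlator then gives $\nu=\alpha/2=1$. This cannot hold
all the way down to $T_0$. The energy per particle is bounded below, so the
specific heat is integrable, and $(T-T_0)^{-2}$ is not. Moreover, bulk energy
correlations need not reflect the slowing down at all. In the triangular
plaquette model the local energies are independent, yet relaxation is
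super-Arrhenius \cite{NM99,BHM26}. We shall therefore probe the liquid with
walls.

\subsection{Rigorous bounds}

Montanari and Semerjian \cite{MS06} proved $\ln\tau\leq C\xi^d$ for the
point-to-set length with equilibrium walls. With Eq.~(\ref{eq:VF}) this means
$\nu\geq1/d$. The spectral gap of a box of side $L$ is at least
$\exp(-CL^{d-1})$ for any wall \cite{Mar99}, which improves the bound to
$\nu\geq1/(d-1)$. Neither estimate uses the specific heat. Josephson's
inequality $d\nu\geq2-\alpha$ for ordinary critical points \cite{Jos67} does
use it, but makes no reference to the size of the barrier and stops at
$\nu\geq2/d$. The bound of Berthier {\it et al.}\ \cite{Ber05} combines
fragility with the specific heat, but concerns a dynamic correlation volume.

Two other works control relaxation along a path of temperatures. Bauerschmidt
and Dagallier \cite{BD24} bound the log-Sobolev constant of Ising ferromagnets
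through the integrated susceptibility. Yin and Khemani \cite{YK26} obtain a
size-independent spectral gap from a point-to-set condition with arbitrary
walls. We have not found Eq.~(\ref{eq:main}), or the bound $\nu\geq1$, in the
literature.

\section{Implication of the Vogel-Fulcher law for the static length of
relaxation}\label{sec:3}

\subsection{Model and result}

Each site $x\in\mathbb{Z}^d$, $d\geq2$, carries a spin $\sigma_x$ with
finitely many values. The energy is $H=\sum_x\phi_x$. The $\phi_x$ are
translates of one function with $0\leq\phi_x\leq1$, and $\phi_x$ depends on a
set of diameter at most $r\geq1$ that contains $x$. Distances are taken in the
maximum norm, and $X^L$ is the set of sites within distance $L$ of $X$. The
{\em wall} of a finite region $\Lambda$ is $\Lambda^r\setminus\Lambda$. The
Gibbs measure in $\Lambda$ with wall configuration $\omega$ is
$\mu^\omega_\Lambda$.

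We put $k_B=1$ and consider $0\leq\beta\leq\beta_0=1/T_0$. In this range every
value of a spin has conditional probability at least some $p>0$, given all the
other spins.

{\em Static length.} Let $\xi(\beta)$ be the least number $\xi\geq1$ such
that, for all finite $X$, all $L$ and all $\omega,\omega'$, the laws of
$\sigma_X$ satisfy
\be
\big\|\mu^\omega_{X^L}|_X-\mu^{\omega'}_{X^L}|_X\big\|_{\rm TV}
\leq|X|\,e^{1-L/\xi}.
\label{eq:xi}\ee
Here TV denotes total variation. Finiteness of $\xi$ is the standard weak
mixing condition \cite{MO94,Mar99}. It implies that there is a unique,
translation-invariant Gibbs state $\mu=\mu_\beta$. It does not require
correlations to decay along a wall.

{\em Specific heat.} Let $P(\beta)=\lim|\Lambda|^{-1}\ln Z_\Lambda(\beta)$,
which is convex on the real line, and define
\be
\cC(\beta)=\sup_{s\neq0}\frac{2}{s^2}
\big[P(\beta+s)-P(\beta)-sP'(\beta)\big],
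\label{eq:C}\ee
with $\cC=\infty$ at a kink. This is the largest weighted mean of
$P''=T^2c_V$ over an interval ending at $\beta$. Since $|P'|\leq1$, distant
temperatures contribute a bounded amount. Thus $\cC$ is bounded near $\beta_0$
whenever $c_V$ is bounded there and there is no latent heat. Likewise, if
$c_V=O(|\beta-\beta_0|^{-\alpha})$ on both sides, with $0\leq\alpha<1$ and no
latent heat, then $\cC=O(|\beta-\beta_0|^{-\alpha})$.

{\em Dynamics.} We allow two kinds of motion:
\begin{itemize}
\item[(G)] changes of single spins, for $d\geq2$;
\item[(K)] nearest-neighbor particle hops in a lattice gas,
$\sigma_x\in\{0,1\}$, for $d\geq3$.
\end{itemize}
The rates are local, translation invariant and obey detailed balance. They are
bounded above and below by positive constants. In case (K) the chemical
potential is included in $H$. Fix $\varepsilon>0$ and an observable
$0\leq g\leq1$ that depends on finitely many spins. Then $\tau(\beta)$ is the
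first time $t\geq1$ at which the equilibrium correlation
$C_g(t)=\Cov\big(g(\sigma(0)),g(\sigma(t))\big)$ of the infinite system is at
most $\varepsilon$.

\medskip\noindent{\bf Theorem.} {\em Let $\nu>0$, $0\leq\alpha\leq1$ and
$a>0$. Suppose that for all small $\delta>0$
\be
\xi(\beta_0-\delta)\leq a\delta^{-\nu},\qquad
\cC(\beta_0-\delta)\leq a\delta^{-\alpha}.
\label{eq:hyp}\ee
Then, for every $\eta>0$ and all sufficiently small $\delta$,
\[ \ln\tau(\beta_0-\delta)\leq\delta^{-\Phi-\eta}, \]
with $\Phi$ given by Eq.~(\ref{eq:Phi}).}\medskip

Since $\delta$ is asymptotically proportional to $T-T_0$, this is
Eq.~(\ref{eq:main}). The remainder of this section is the proof.

\subsection{A distance between ensembles}

For $0\leq y\leq1$ put $u(y)=\sqrt{\ln(1/y)}$, with $u(0)=\infty$. For
$K\geq1$ we have
\be
y\leq Ky'\quad\Longrightarrow\quad u(y')\leq u(y)+\sqrt{\ln K}.
\label{eq:u}\ee
Given probability measures $\pi$ and $\pi'$, let $\rho(\pi,\pi')$ be the least
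$\rho$ such that $u(\pi F)$ and $u(\pi'F)$ differ by at most $\rho$ for all
functions $0\leq F\leq1$. Here $\pi F$ is the mean of $F$.

This distance obeys the triangle inequality. It cannot increase when the same
random transformation is applied to both measures, because the transformation
maps the class of functions $F$ into itself. Examples are taking a marginal
and appending an independent variable. By Eq.~(\ref{eq:u}),
$\rho\leq\sqrt{\ln K}$ if the ratio of the two measures lies in $[1/K,K]$.

The dependence between disjoint sets $X$ and $Y$ is measured by
\be I_\beta(X,Y)=\rho\big(\mu|_{X\cup Y},\,\mu|_X\otimes\mu|_Y\big). \ee
It increases with either set. Each pattern on $X$ has conditional probability
between $p^{|X|}$ and $1$, so
\be I_\beta(X,Y)\leq\sqrt{|X|\ln(1/p)}. \label{eq:Itriv}\ee

We say that $L$ {\em screens} $X$ at $\beta$ if
$\mu^\omega_{X^L}(\sigma_X)\leq2\mu^{\omega'}_{X^L}(\sigma_X)$ for all
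$\sigma_X,\omega,\omega'$. These probabilities are then within a factor 2 of
$\mu(\sigma_X)$, and $I_\beta(X,Y)\leq1$ for every $Y$ outside $X^L$. The
first lemma is a quantitative form of a known fact \cite{Ale98,Spi20}.

\medskip\noindent{\bf Lemma 1.} {\em Let $L\geq r$ and
$j=\lfloor(L-r)/2\rfloor$. If $|X|(2L+1)^de^{1-j/\xi}\leq1/4$, then $L$
screens $X$.}\smallskip

{\em Proof.} The shell $Y=X^{j+r}\setminus X^j$ separates $X$ from the
exterior of $X^L$. Also, $Y^j$ lies in $X^L\setminus X$. Let $s$ and $m$
denote patterns on $X$ and $Y$. By Eq.~(\ref{eq:xi}) applied to $Y$, the laws
$\mu(m|\omega)$ and $\mu(m|s,\omega')$ differ by at most $1/4$ in total
variation. The Markov property, Bayes' rule and the Cauchy-Schwarz inequality
give
\begin{align*}
\frac{\mu(s|\omega)}{\mu(s|\omega')}
&=\sum_m\frac{\mu(m|\omega)\,\mu(m|s,\omega')}{\mu(m|\omega')}\\
&\geq\Big[\sum_m\sqrt{\mu(m|\omega)\,\mu(m|s,\omega')}\Big]^2
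\geq\Big(\frac34\Big)^2>\frac12 .
\end{align*}
The same holds with $\omega$ and $\omega'$ exchanged. \hfill$\Box$\medskip

The specific heat enters only through the next lemma. Its core is a standard
change of measure by H\"older's inequality. A tiling makes it possible to use
the {\em bulk} specific heat for a finite box.

\medskip\noindent{\bf Lemma 2.} {\em Let $L$ screen a box $B$ at both $\beta$
and $\beta'$, and let $c>0$ bound $\cC(\beta)$ and $\cC(\beta')$. Then}
\be
\rho(\mu_\beta|_B,\mu_{\beta'}|_B)\leq2+|\beta-\beta'|\sqrt{2c\,|B^L|}.
\ee

{\em Proof.} Let $0\leq F\leq1$ be a nonzero function of $\sigma_B$, and put
$v=|B^L|$. Tile a large box with $m$ translates of $B^L$, and let $G$ be the
product of the corresponding translates of $F$. Let $\langle\cdot\rangle_b$
and $Z(b)$ refer to the large box, with a fixed wall, at inverse temperature
$b$. Conditioning on the exterior of one tile at a time gives
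\[
(\mu_bF/2)^m\leq\langle G\rangle_b\leq(2\mu_bF)^m,\qquad b=\beta,\beta'.
\]
Put $s=\beta'-\beta\neq0$. For $q>1$, H\"older's inequality and $G\leq1$ yield
\begin{align*}
\langle G\rangle_{\beta'}
&=\frac{Z(\beta)}{Z(\beta+s)}\langle Ge^{-sH}\rangle_\beta\\
&\leq\langle G\rangle_\beta^{1-1/q}\,
\frac{Z(\beta)}{Z(\beta+s)}\left[\frac{Z(\beta+qs)}{Z(\beta)}\right]^{1/q}.
\end{align*}
As all sides of the large box grow, the logarithm of the last two factors,
divided by $mv$, tends to
\[
\frac{P(\beta+qs)-P(\beta)}{q}-[P(\beta+s)-P(\beta)]\leq\frac{cqs^2}{2}.
\]
Here we used Eq.~(\ref{eq:C}) for the first difference and convexity for the
second.

Set $w=-\ln(2\mu_\beta F)$, $w'=-\ln(\mu_{\beta'}F/2)$ and $K=vcs^2/2$. We
have shown that $w'\geq(1-1/q)w-qK$. If $w>4K$, the choice $q=\sqrt{w/K}$
gives
\[ w'\geq w-2\sqrt{wK}\geq(\sqrt w-2\sqrt K)^2. \]
Hence $w\leq(\sqrt{w'}+2\sqrt K)^2$ in all cases. Removing the two factors of
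2 gives $u(\mu_\beta F)\leq u(\mu_{\beta'}F)+2\sqrt K+2\sqrt{\ln2}$. Finally,
exchange $\beta$ and $\beta'$. \hfill$\Box$

\subsection{Mismatch across a plane}

Single out one axis. For a $(d-1)$-dimensional box $\Sigma$ define a membrane
$M=\Sigma\times[1,r]$ and a slab $U=\Sigma\times[1-L,r+L]$ around it, and put
\be J_\beta(\Sigma,L)=I_\beta(M,U^c). \ee
The square of $J$ bounds the cost of fitting an independently drawn membrane
into the cavity $U$. The membrane touches the wall along its rim, so screening
alone does not make $J$ small. Treating the rim separately from the interior
is an idea used in two dimensions in Ref.~\cite{MOS94}. Here it will be
iterated, with a change of temperature at each stage.

\medskip\noindent{\bf Lemma 3.} {\em (a) Let $\ell\leq L$ screen every box
contained in $M$ at $\beta$. There are at most $2(d-1)$ boxes
$\Sigma_i\subset\Sigma$, each with a side of length at most $\ell$, such that
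\[ J_\beta(\Sigma,L)\leq2+2\sum_{i\geq1}J_\beta(\Sigma_i,\ell). \]
(b) $|J_\beta(\Sigma,L)-J_{\beta'}(\Sigma,L)|
\leq3\rho(\mu_\beta|_{U^r},\mu_{\beta'}|_{U^r})$.}\smallskip

{\em Proof.} (a) Let $\Sigma_0$ be the box, possibly empty, of points farther
than $\ell$ from the complement of $\Sigma$. The rest of $\Sigma$ is a
disjoint union of boxes $\Sigma_i$ of the stated kind. Write
$M_i=\Sigma_i\times[1,r]$, and compare $\mu|_{U^c\cup M}$ with
\[ \pi=\mu|_{U^c}\otimes\bigotimes_{i\geq0}\mu|_{M_i} \]
by detaching one factor at a time.

For $i\geq1$, the slab of half-width $\ell$ around $M_i$ meets neither $U^c$
nor any other $M_j$. Detaching $M_i$ therefore costs at most
$J_\beta(\Sigma_i,\ell)$. Detaching $M_0$ last costs at most 1, since
$M_0^\ell\subset U$. Thus
\[
\rho(\mu|_{U^c\cup M},\pi)\leq1+\sum_{i\geq1}J_\beta(\Sigma_i,\ell).
\]
Taking the marginal on $M$ and then appending $\mu|_{U^c}$ shows that
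$\rho(\mu|_{U^c}\otimes\mu|_M,\pi)$ obeys the same bound. Add the two.

(b) In both the joint and the product measure, the spins outside $U^r$ are
generated from the wall of $U$ by the same conditional law. Hence
$J_\beta=I_\beta(M,U^r\setminus U)$. On passing to $\beta'$, the joint measure
and each of its two marginals move by at most
$\rho(\mu_\beta|_{U^r},\mu_{\beta'}|_{U^r})$. \hfill$\Box$

\subsection{The barrier of a cavity}

A {\em probe} of a box $\Lambda$ is a measurable function $0\leq f\leq1$ of
the spins in $\Lambda^r$ and of an independent uniform random variable $z$.
Let $|\nabla_xf|$ be the difference between the largest and smallest values of
$f$ as $\sigma_x$ alone is varied. With $\E$ the average over $\mu_\beta$ and
$z$, put
\begin{align*}
V_\Lambda(f)&=\E\,\Var(f\,|\,\sigma_{\Lambda^c},z),\\
D_\Lambda(f)&=\max_{x\in\Lambda}\E|\nabla_xf|^2 .
\end{align*}
Define $R_\beta(\Lambda)$ as the least $R\geq0$ such that, for all probes,
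\be u(D_\Lambda(f))\leq u(V_\Lambda(f))+R. \label{eq:R}\ee
This is a weak Poincar\'e inequality \cite{RW01}, with $R^2$ in the role of
the barrier. Such inequalities have been used to compare Markov chains and to
analyze annealing \cite{ALPW,HMRW}.

Equation (\ref{eq:R}) extends to functions $0\leq f\leq1$ of {\em all} spins
and $z$. Indeed, given the wall of $\Lambda$, the more distant spins and $z$
are independent of $\sigma_\Lambda$. They can therefore be generated from the
wall and a fresh uniform variable. This turns $f$ into a probe with the same
$V_\Lambda$ and $D_\Lambda$.

\medskip\noindent{\bf Lemma 4.} {\em (a)
$R_\beta(\Lambda)\leq\sqrt{(1+\beta)|\Lambda^r|}$.

(b) $|R_\beta(\Lambda)-R_{\beta'}(\Lambda)|\leq
2\rho(\mu_\beta|_{\Lambda^r},\mu_{\beta'}|_{\Lambda^r})$.

(c) Cut $\Lambda$, of cross section $\Sigma$, into consecutive boxes
$\Lambda_-,U,\Lambda_+$, where $U$ has thickness $2L+r$. With
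$\Lambda_1=\Lambda_-\cup U$ and $\Lambda_2=U\cup\Lambda_+$,}
\[
R_\beta(\Lambda)\leq\max_{i=1,2}R_\beta(\Lambda_i)+J_\beta(\Sigma,L)+3 .
\]

{\em Proof.} (a) For the uniform measure on $\Lambda$, the variance is at most
the sum of the mean single-site variances. The Gibbs weights of two
configurations differ by a factor of at most $e^{\beta|\Lambda^r|}$. The usual
comparison \cite{HS87} gives
$V_\Lambda\leq|\Lambda|e^{\beta|\Lambda^r|}D_\Lambda$, and Eq.~(\ref{eq:u})
applies.

(b) $D_\Lambda$ is the maximum of the means of the functions
$\int|\nabla_xf|^2dz$. Similarly, $V_\Lambda$ is the minimum of the means of
$\int(f-\psi)^2dz$, over functions $0\leq\psi\leq1$ of the wall and $z$. Both
families are independent of temperature, take values in $[0,1]$, and depend
only on spins in $\Lambda^r$. So $u(D_\Lambda)$ and $u(V_\Lambda)$ each change
by at most $\rho$.

(c) This adapts the two-block argument of Ref.~\cite{Mar99}. Let $\omega$
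stand for the wall of $\Lambda$ together with $z$, and let $\sigma_\pm$ be the
spins in $\Lambda_\pm$. Put $f_\pm=\E[f|\omega,\sigma_\pm]$ and
$V_*=\max_iV_{\Lambda_i}(f)$. Then $\E(f-f_\pm)^2\leq V_*$, and so
$\E(f_+-f_-)^2\leq4V_*$.

Let $M$ be the membrane at the center of $U$, and set
$\psi=\E[f_-|\omega,\sigma_M]$. Given $\omega$ and $\sigma_M$, the two sides
of $M$ are independent. Therefore
$f_+-\psi=\E[f_+-f_-|\omega,\sigma_M,\sigma_+]$. By Jensen's inequality, the
function $F=\int(f_+-\psi)^2dz$ satisfies $\mu F\leq4V_*$.

Under $\pi=\mu|_{U^c}\otimes\mu|_M$, the membrane is independent of
$(\omega,\sigma_+)$. Hence $\pi F\geq\E\,\Var(f_+|\omega)$, and
\[
V_\Lambda(f)=V_{\Lambda_1}(f)+\E\,\Var(f_+|\omega)\leq2\max\{V_*,\pi F\}.
\]
Since $F$ depends only on spins in $U^c\cup M$, we also have
\[ u(V_*)\leq u(\mu F)+\sqrt{\ln4}\leq u(\pi F)+J_\beta+\sqrt{\ln4}. \]
The last two displays and Eq.~(\ref{eq:u}) give
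$u(V_*)\leq u(V_\Lambda)+J_\beta+3$. For the index $i$ that attains $V_*$,
$u(D_\Lambda)\leq u(D_{\Lambda_i})\leq u(V_*)+R_\beta(\Lambda_i)$.
\hfill$\Box$

\subsection{Heating in stages}

Fix an integer $n\geq2$, and let $\delta$ be small. Below, $\lesssim$ and $C$
hide constants that may depend on $n$, $a$, $\nu$, $\alpha$ and the model, but
not on $\delta$. Let $\lambda$ be the power of two with
$\delta^{-\nu/n}\leq\lambda<2\delta^{-\nu/n}$. For $k=1,\dots,n$ define
\be b_k=\beta_0-\delta^{k/n},\qquad L_k=\lambda^{k+1}. \ee
The temperature of interest is $b_n$, and the others are hotter.

By Eq.~(\ref{eq:hyp}), $\xi(b_j)\leq aL_k/\lambda$ for $j\leq k$. A box with
sides at most $9L_n$ has a volume polynomial in $\lambda$. For small $\delta$,
Lemma 1 therefore shows that $L_k$ screens every such box at every $b_j$ with
$j\leq k$.

Put $\gamma=(2-\alpha)/\nu$ and
\begin{align}
\Psi&=\Phi/\nu=\max\{d-\gamma,\,d-2\},\nonumber\\
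W^2&=\lambda^\kappa L_n^\Psi,\qquad\kappa=2d+\gamma+2/\nu .
\end{align}
Note that $\kappa$ does not depend on $n$.

{\em Cost of one heating step.} Let $k\geq2$. Let $B$ be a box with two sides
at most $9L_k$ and the other sides at most $9L_n$. Then
$|B^{L_k}|\lesssim L_n^{d-2}L_k^2$. With $c=a\delta^{-\alpha k/n}$,
\[
c\,(b_k-b_{k-1})^2\leq a\delta^{-2/n}\delta^{(2-\alpha)k/n}
\lesssim\lambda^{2/\nu+\gamma}L_k^{-\gamma}.
\]
Since $L_n^{d-2}L_k^{2-\gamma}\leq L_n^\Psi$, Lemma 2 gives
\be \rho(\mu_{b_k}|_B,\mu_{b_{k-1}}|_B)\lesssim W. \label{eq:step}\ee

{\em Mismatch.} Let $J_k$ be the maximum of $J_{b_k}(\Sigma,L_k)$ over all
orientations and all $\Sigma$ whose sides are at most $8L_n$, with at least
one side at most $L_k$. Equation (\ref{eq:Itriv}) gives
$J_1^2\lesssim L_n^{d-2}L_1\leq W^2$.

For $k\geq2$ the box $U^r$ is thin in two directions, so Eq.~(\ref{eq:step})
applies to it. We pass from $b_k$ to $b_{k-1}$ by Lemma 3(b), and then use
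Lemma 3(a) with $\ell=L_{k-1}$. The result is
\[ J_k\leq CW+2+4(d-1)J_{k-1}. \]
As $n$ is fixed, $J_k\lesssim W$ for all $k$. One more use of Lemma 3(a), with
$\ell=L_k$, removes the condition that one side be short:
\be J_{b_k}(\Sigma,L_k)\lesssim W \label{eq:J}\ee
for every $\Sigma$ with sides at most $8L_n$.

{\em Barrier.} Let $R_k(L)$ be the maximum of $R_{b_k}(\Lambda)$ over boxes
with sides at most $L$. Take $8L_k\leq L\leq4L_n$ and a box with sides at most
$2L$. If a side has length $m>L$, cut it as in Lemma 4(c), with a central slab
of thickness $2L_k+r$. The two overlapping pieces have length at most
\[ (m+2L_k+r+1)/2\leq m/2+L/4. \]
Two successive cuts per direction thus make every side at most $L$. By
Eq.~(\ref{eq:J}),
\[ R_k(2L)\leq R_k(L)+CW. \]

For $k<n$, we go from side $8L_k$ to side $8L_{k+1}$ in $\log_2\lambda$ such
doublings. We then cool from $b_k$ to $b_{k+1}$, using Lemma 4(b) and
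Eq.~(\ref{eq:step}). This gives
\[ R_{k+1}(8L_{k+1})\leq R_k(8L_k)+CW\ln\lambda . \]
Lemma 4(a) starts the recursion with $R_1(8L_1)\lesssim\lambda^d\leq W$.
Therefore
\be R_n(8L_n)\lesssim W\ln\lambda . \label{eq:Rn}\ee

\subsection{From the barrier to the relaxation time}

So far the argument has been entirely static. Let $\cE$ be the Dirichlet form
of the dynamics, and let $f_t(\sigma)$ be the mean of $g$ at time $t$ when
starting from $\sigma$. Then $0\leq f_t\leq1$ and $C_g(t)=\Cov(g,f_t)$. The
spectral theorem gives $\cE(f_t)\leq1/t$.

\medskip\noindent{\bf Lemma 5.} {\em In both cases (G) and (K) there is a
constant $K_0$, independent of $\beta\leq\beta_0$, such that
$\E|\nabla_xf_t|^2\leq K_0\sqrt{\cE(f_t)}$ for all $x$ and $t$.}\smallskip

{\em Proof.} In case (G) the lower bound on the rates gives
$\E|\nabla_xf_t|^2\leq C\cE(f_t)$. The left side is also at most 1, and the
claim follows.

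In case (K) it is enough to prove $\E|\nabla_xf|\leq K_0\sqrt{\cE(f)}$ for
local $f$. Such functions form a core \cite{Lig85}, and
$|\nabla_xf_t|\leq1$. We carry a particle to infinity, in the manner of the
moving particle lemma \cite{SY95}.

Take an infinite self-avoiding path $x_0=x,x_1,\dots$, with edges
$e_i=(x_{i-1},x_i)$. Write $\sigma+1_y$ for $\sigma$ with the empty site $y$
filled, and $\nabla_ef$ for the change in $f$ under an exchange across $e$.
Suppose that $x$ is empty. For consecutive empty sites $x_j,x_k$ on the path,
define
\[ \zeta_i=\sigma+1_{x_j}+1_{x_k}-1_{x_i},\qquad j\leq i\leq k. \]
These configurations lead from $\sigma+1_{x_k}$ to $\sigma+1_{x_j}$, and
$\zeta_i$ differs from $\zeta_{i-1}$ by an exchange across $e_i$. Far along
the path the added particle no longer affects $f$. Hence, almost surely,
\[ |f(\sigma+1_x)-f(\sigma)|\leq\sum_{i\geq1}|\nabla_{e_i}f|(\zeta_i), \]
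where $\zeta_i$ is built from the pair with $j<i\leq k$.

For fixed $j,i,k$, the map $\sigma\mapsto\zeta_i$ is injective and alters at
most three specified sites. Its image has $k-j$ specified sites occupied,
which is an event of probability at most $(1-p)^{k-j}$. By the Cauchy-Schwarz
inequality, the mean of the $i$th term is at most
\[
p^{-3}\sum_{j,k:\,j<i\leq k}(1-p)^{(k-j)/2}\|\nabla_{e_i}f\|_2
\leq C\|\nabla_{e_i}f\|_2 .
\]
Dropping the condition that $x$ be empty costs a factor $1/p$. Thus
$\E|\nabla_xf|\leq C\sum_i\|\nabla_{e_i}f\|_2$.

Now average over the monotone path generated by P\'olya's urn with $d$ colors
\cite{LP10}. After $m$ steps its position is uniform on
$\binom{m+d-1}{d-1}$ sites. If $\theta_e$ is the probability that it uses the
edge $e$, then
\[ \sum_e\theta_e^2\leq\sum_{m\geq0}\binom{m+d-1}{d-1}^{-1}<\infty \]
for $d\geq3$. Since $\sum_e\|\nabla_ef\|_2^2\leq C\cE(f)$, the Cauchy-Schwarz
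inequality completes the proof. \hfill$\Box$\medskip

{\em Proof of the Theorem.} Work at $\beta=b_n$. Let $X$ be the support of
$g$, and let $\Lambda$ be a cube of side $8L_n$ containing $X^{L_n}$. By
Eq.~(\ref{eq:xi}), $\E[g|\sigma_{\Lambda^c}]$ varies by at most
$|X|e^{1-\lambda/a}$, which is below $\varepsilon/2$ for small $\delta$.
Decomposing $\Cov(g,f_t)$ by conditioning on $\sigma_{\Lambda^c}$ gives
\[ C_g(t)\leq\sqrt{V_\Lambda(f_t)}+\varepsilon/2 . \]
Lemma 5 gives $D_\Lambda(f_t)\leq K_0t^{-1/2}$. For $t\geq K_0^2$,
Eq.~(\ref{eq:R}) then yields
\[
u(V_\Lambda(f_t))\geq\sqrt{\tfrac12\ln t-\ln K_0}-R_n(8L_n).
\]
So $C_g(t)\leq\varepsilon$ once $\sqrt{\ln t}$ exceeds $\sqrt2\,R_n(8L_n)$ by
a constant depending on $K_0$ and $\varepsilon$. With Eq.~(\ref{eq:Rn}),
\be
\ln\tau\lesssim W^2\ln^2\lambda
\lesssim\delta^{-\Phi-(\Phi+\nu\kappa)/n}\ln^2(1/\delta).
\ee
It remains to choose $n>(\Phi+\nu\kappa)/\eta$. \hfill$\Box$\medskip

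The VF law makes $\ln\tau$ of order $1/\delta$, so it is compatible with
Eq.~(\ref{eq:hyp}) only if $\Phi\geq1$. We arrive at the following conclusion.

\medskip\noindent{\bf Corollary.} {\em If Eqs.~(\ref{eq:VF}) and
(\ref{eq:hyp}) hold, then $\nu\geq1-\alpha/3$ for $d=3$ and
$\nu\geq(3-\alpha)/2$ for $d=2$. In particular, a three-dimensional model that
obeys the VF law, and has a bounded specific heat and no latent heat near
$T_0$, satisfies}
\be
\limsup_{T\downarrow T_0}\frac{\ln\xi(T)}{\ln[1/(T-T_0)]}\geq1 .
\ee

\section{Discussion}\label{sec:4}

Table \ref{table1} applies the Theorem to the exponents of Sec.~\ref{sec:2}.
The surface bound excludes only the Adam-Gibbs value. The new bound also
excludes the Ising and mean-field values as exponents of $\xi$ in a VF liquid.
It first permits the VF law at $\nu=1$, the value of Refs.~\cite{Dav06,Cam09}.

The result can also be read as a bound on the barrier exponent. If $\xi$ has
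exponent $\nu$ and $\ln\tau\sim\xi^\psi$, then
\be \psi\leq\max\{d-(2-\alpha)/\nu,\;d-2\}. \ee
The first entry is the exponent that measures the violation of hyperscaling.
Its link to activated dynamics is familiar from the scaling theory of
random-field magnets \cite{Fis86}. The second entry comes from the rim of the
membrane. In two dimensions, hyperscaling thus rules out barriers that grow as
a power of $\xi$. In three dimensions it allows at most $\psi=1$, and so does
a bounded specific heat with $\nu\leq1$.

The bound carries over to a length defined by energy correlations, provided
these are measured in cavities. Let $\Delta_x$ be the change in $H$ caused by
altering the wall spin at $x$. For wall sites with $|x-y|>r$, the mixed second
difference of $\ln Z$ under the two alterations equals
\be
\beta^2\int_0^1\!\!\int_0^1\Cov_{s,s'}(\Delta_x,\Delta_y)\,ds\,ds',
\ee
where the covariance is taken with the energy $H+s\Delta_x+s'\Delta_y$.
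Suppose these covariances are $O(e^{-|x-y|/\xi_E})$ for all finite regions and
walls, with $\xi_E\geq2$. Apply this to the region $X^L\setminus X$, and sum
over $x\in X$ and over $y$ in the outer wall. The left side of
Eq.~(\ref{eq:xi}) is then $O(|X|\xi_E^de^{-L/2\xi_E})$, so that
$\xi=O(\xi_E\ln\xi_E)$. Hence $\xi_E$ obeys the Corollary too. In this form
the growth of energy correlations proposed in Ref.~\cite{Dav06} is a necessary
consequence of the VF law.

Several questions remain open.

First, $\xi$ is maximized over walls, whereas Refs.~\cite{BB04,MS06} draw the
wall from equilibrium. The equilibrium length may be shorter, and we do not
improve the bound on it. The Theorem therefore does not refute a mosaic length
with $\nu=2/3$. It shows that such a theory must contain a second and much
longer static length, set by exceptional walls.

Second, the result is asymptotic, and we have not shown that any model attains
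it. It gives no numerical length at the laboratory glass temperature, and it
does not establish the equality of static and dynamic heterogeneity lengths
suggested in Ref.~\cite{Dav06}.

Third, the proof uses translation invariance, bounded interactions and rates
bounded from below. It does not cover quenched disorder, hard kinetic
constraints or particles in the continuum.

\section{Summary}\label{sec:5}

In short-range lattice models, the relaxation barrier is limited by the cost
of heating a correlated region and by the cost of mismatch along its rim.
These two costs give the two terms of Eq.~(\ref{eq:Phi}). In three dimensions,
a VF divergence with a finite specific heat jump then requires the range of
influence of walls to grow with an exponent of at least one. This doubles the
exponent guaranteed by the surface bound, and it holds both for single-spin
dynamics and for dynamics that conserves particles.

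\begin{table}[h]
\caption{Upper bounds on the exponent of $\ln\tau$ in $d=3$, when the listed
$\nu$ is assigned to the length $\xi$ of Eq.~(\ref{eq:xi}). The VF law needs
an entry of at least 1. Ising values are approximate.}\label{table1}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Model & $\nu$ & $\alpha$ & Surface bound $2\nu$ & $\Phi$\\
\colrule
Adam and Gibbs & 1/3 & 0 & 2/3 & 1/3\\
Ising-like & 0.63 & 0.11 & 1.26 & 0.63\\
Mean field & 2/3 & 0 & 4/3 & 2/3\\
Linear barrier & 1 & 0 & 2 & 1\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{Ang95} C. A. Angell, Science {\bf 267}, 1924 (1995).
\bibitem{Dav06} S. Davatolhagh, {\em On the static length of relaxation and
the origin of dynamic heterogeneity in fragile glass-forming liquids},
arXiv:cond-mat/0610278.
\bibitem{AG65} G. Adam and J. H. Gibbs, J. Chem. Phys. {\bf 43}, 139 (1965).
\bibitem{KTW89} T. R. Kirkpatrick, D. Thirumalai, and P. G. Wolynes, Phys.
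Rev. A {\bf 40}, 1045 (1989).
\bibitem{BB04} J.-P. Bouchaud and G. Biroli, J. Chem. Phys. {\bf 121}, 7347
(2004).
\bibitem{Tan10} H. Tanaka, T. Kawasaki, H. Shintani, and K. Watanabe, Nat.
Mater. {\bf 9}, 324 (2010).
\bibitem{Cam09} C. Cammarota, A. Cavagna, G. Gradenigo, T. S. Grigera, and
P. Verrocchio, J. Chem. Phys. {\bf 131}, 194901 (2009).
\bibitem{NM99} M. E. J. Newman and C. Moore, Phys. Rev. E {\bf 60}, 5068
(1999).
\bibitem{BHM26} L. Bartholdi, I. Hartarsky, and I. Mitrofanov,
arXiv:2606.16259.
\bibitem{MS06} A. Montanari and G. Semerjian, J. Stat. Phys. {\bf 125}, 23
(2006).
\bibitem{Mar99} F. Martinelli, {\em Lectures on Glauber dynamics for discrete
spin models}, in Lecture Notes in Math. {\bf 1717} (Springer, Berlin, 1999).
\bibitem{Jos67} B. D. Josephson, Proc. Phys. Soc. {\bf 92}, 269 and 276
(1967); A. D. Sokal, J. Stat. Phys. {\bf 25}, 51 (1981).
\bibitem{Ber05} L. Berthier {\it et al.}, Science {\bf 310}, 1797 (2005).
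\bibitem{BD24} R. Bauerschmidt and B. Dagallier, arXiv:2202.02301.
\bibitem{YK26} C. Yin and V. Khemani, arXiv:2611.17433.
\bibitem{MO94} F. Martinelli and E. Olivieri, Commun. Math. Phys. {\bf 161},
447 (1994).
\bibitem{Ale98} K. S. Alexander, Probab. Theory Relat. Fields {\bf 110}, 441
(1998).
\bibitem{Spi20} Y. Spinka, Ann. Probab. {\bf 48}, 1557 (2020).
\bibitem{MOS94} F. Martinelli, E. Olivieri, and R. H. Schonmann, Commun.
Math. Phys. {\bf 165}, 33 (1994).
\bibitem{RW01} M. R\"ockner and F.-Y. Wang, J. Funct. Anal. {\bf 185}, 564
(2001).
\bibitem{ALPW} C. Andrieu, A. Lee, S. Power, and A. Q. Wang,
arXiv:2112.05605.
\bibitem{HMRW} B. Huang, S. Mohanty, A. Rajaraman, and D. X. Wu,
arXiv:2411.09075.
\bibitem{HS87} R. Holley and D. Stroock, J. Stat. Phys. {\bf 46}, 1159
(1987).
\bibitem{Lig85} T. M. Liggett, {\em Interacting Particle Systems} (Springer,
New York, 1985).
\bibitem{SY95} H. Spohn and H.-T. Yau, J. Stat. Phys. {\bf 79}, 231 (1995).
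\bibitem{LP10} D. A. Levin and Y. Peres, Amer. Math. Monthly {\bf 117}, 220
(2010).
\bibitem{Fis86} D. S. Fisher, Phys. Rev. Lett. {\bf 56}, 416 (1986).
\end{thebibliography}

\end{document}
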